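# A short proof that planar posets of height $h$ have dimension at most $16h-5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret, Micek and Wiechert proved that a poset of height $h$ with a planar diagram has dimension at most $192h+96$. We give a short, self-contained proof of the stronger bound $16h-5$.

## 1. Introduction

All posets are finite and nonempty. The *height* of a poset $P$ is the largest size of a chain. Its *dimension* $\dim(P)$ is the least number of linear orders whose intersection is $P$. The poset is *planar* if its diagram, in which every cover relation is drawn as a curve going upward, can be drawn without crossings.

Kelly [4] showed that planar posets have unbounded dimension, and Streib and Trotter [5] showed that their dimension is bounded in terms of the height $h$. Joret, Micek and Wiechert [3] proved
$$\dim(P)\le 192h+96,$$
and constructed planar posets of dimension at least $\frac43h-2$.

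Recently Blake, Hodor, Micek, Seweryn and Trotter [2] proved that planar posets satisfy $\dim(P)\le 96\,\mathrm{kelly}(P)+672$, where $\mathrm{kelly}(P)$ is the largest order of a Kelly poset contained in $P$. They note that this lowers the coefficient of $h$ to $96$, and that a more careful analysis of their proof gives $48$. To my knowledge this is the best previous coefficient.

**Theorem.** *Every planar poset $P$ of height $h$ satisfies $\dim(P)\le 16h-5$.*

The bound is new, but the main contribution is the simplicity of the proof. Both earlier proofs first use the unfolding technique of [5] in a long reduction to the "singly constrained" case, where one element lies below the second entry of every pair under consideration. They then treat that case by a detailed case analysis.

We need neither part. The proof consists of three short lemmas and uses no topology beyond the intermediate value theorem.

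- Lemma 1 finds two nested regions in every alternating cycle, by one extremal choice.
- Lemma 2 iterates this. If a set of pairs needs $2h$ linear extensions, then some downset is trapped between the branches of some upset, and dually.
- Lemma 3 defines a depth that increases under trapping and changes by at most $3$ along a comparability. Sorting the pairs by depth modulo $4$ then finishes the proof.

The preliminary split of the pairs in Section 2 comes from [3]. So does the idea of colouring by longest paths in a digraph that records nesting. Reusing colours periodically across layers is a standard device, used for dimension in [5] and [1]. All that we need is proved below. We do not recover the structural theorem of [2], and we need a planar diagram rather than just a planar cover graph.

## 2. Preliminaries

### Alternating cycles

A set $J$ of ordered pairs of incomparable elements is *reversible* if some linear extension of $P$ puts $b$ before $a$ for every $(a,b)\in J$. If $n\ge1$ reversible sets cover all such pairs, then $\dim(P)\le n$.

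By a *cycle* we mean a strict alternating cycle. This is a sequence of incomparable pairs $(a_1,b_1),\dots,(a_k,b_k)$, with $k\ge2$ and indices modulo $k$, such that
$$a_i\le b_j\iff j=i+1 .$$
In particular the $b_i$ are distinct.

A set that contains no cycle is reversible (Trotter and Moore [6]). Indeed, if $J$ is not reversible, then adding the relations $b<a$ for $(a,b)\in J$ to $P$ creates a directed circuit. This gives a cyclic sequence of pairs of $J$ with $a_i\le b_{i+1}$ for all $i$, and a shortest such sequence is a cycle.

### Tracks

Fix a planar diagram of $P$. Let $\Gamma\subseteq\mathbb R^2$ be the union of its elements and edges. The *level* $y(z)$ of a point $z$ is its vertical coordinate, and it increases strictly along each edge. After a small perturbation, no two elements have the same level. The words *left* and *right* compare points on the same level, and are strict unless we say "weakly".

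A *track* is a curve $\{(f(t),t):t_0\le t\le t_1\}\subseteq\Gamma$ with $f$ continuous. It *starts* at its lowest point and *ends* at its highest point. These two points may coincide, and they need not be elements.

For $z,z'\in\Gamma$, write $z\le z'$ if some track starts at $z$ and ends at $z'$. By planarity, a track can change edges only at an element. Hence this order on $\Gamma$ restricts to the order of $P$, and **every track uses at most $h-1$ edges**, wholly or in part.

We use two further facts without comment. Disjoint tracks have the same left-to-right order on all levels that they both meet. Given two tracks on the same interval of levels, taking the leftmost of their points on each level gives a track.

For $S\subseteq\mathbb R^2$, put
$${\downarrow}S=S\cup\{z\in\Gamma: z\le s\text{ for some }s\in S\cap\Gamma\},$$
and define ${\uparrow}S$ dually. A set is *horizontally convex* if it contains the segment between any two of its points on the same level.

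For $x\in P$, let $U_x$ and $D_x$ be the smallest horizontally convex sets containing ${\uparrow}x$ and ${\downarrow}x$, respectively. Thus $U_x$ is obtained from ${\uparrow}x$ by filling in the gaps on each level, and likewise for $D_x$.

### Right pairs

The incomparable pairs $(a,b)$ of each of the following three kinds form a reversible set.

1. Those with $y(a)>y(b)$. A cycle would have $y(b_{i+1})\ge y(a_i)>y(b_i)$ for all $i$.
2. Those where ${\uparrow}a$ lies entirely below level $y(b)$. A cycle would have $y(b_{i+1})<y(b_i)$ for all $i$.
3. Those where ${\downarrow}b$ lies entirely above level $y(a)$. A cycle would have $y(a_i)>y(a_{i+1})$ for all $i$.

For every other incomparable pair $(a,b)$, there are a track $\alpha$ from $a$ up to level $y(b)$ and a track $\beta$ from level $y(a)$ up to $b$. They are disjoint, since $a\not\le b$. Call $(a,b)$ a *right pair* if $\alpha$ is right of $\beta$, and a *left pair* otherwise.

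Every track starting at $a$ misses $\beta$. So for a right pair,
$$\text{every track from $a$ that reaches level $y(b)$ does so to the right of $b$.}\tag{1}$$
In particular, the type of a pair does not depend on the choice of $\alpha$ and $\beta$.

There are two symmetries. Reflection in a vertical line exchanges left and right pairs. Rotation by $180^\circ$ gives a diagram of the dual poset and turns each right pair $(a,b)$ into a right pair $(b,a)$.

## 3. Nested cups

For a right pair $p=(a,b)$, let $\alpha_p$ be the leftmost of the finitely many tracks from $a$ up to level $y(b)$. The *cup* of $p$ is the horizontally convex set
$$C_p=\{z\in U_a:\ y(z)\le y(b)\text{ and $z$ is weakly left of }\alpha_p\}.$$

Write $C_q\prec C_p$ if $C_q\subseteq C_p$ and one cannot leave $C_p$ by moving down along a single edge from a point of $C_q$.

**Lemma 1.** *Every cycle of right pairs $p_i=(a_i,b_i)$ has indices $s\neq j$ such that $C_{p_j}\prec C_{p_s}$ and $b_{s+1}\in C_{p_s}$.*

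*Proof.* Put $v_i=y(b_i)$ and $\alpha_i=\alpha_{p_i}$, and choose a track $\gamma_i$ from $a_i$ to $b_{i+1}$. The $v_i$ are distinct. By the definition of a cycle,
$$\text{if $i\ne j$, then no track starting at $a_i$ meets a track ending at $b_{j+1}$.}\tag{2}$$

**Step 1.** *There are $s,j$ with $v_j\le v_{s+1}<\min(v_s,v_{j+1})$ such that $b_{s+1}$, $\gamma_j$, $\alpha_s$ appear in this order from left to right on level $v_{s+1}$.*

```
   b_s           b_{j+1}      /
                    |        /
       b_{s+1} . . .|. . . ./. . .  level v_{s+1}
            \       | γ_j  /
             \      |     /
          γ_s \    a_j   / α_s
               \        /
                \      /
                 \    /
                  \  /
                  a_s
```

Call $b_i$ *exposed* if every $\alpha_m$ that meets level $v_i$ does so to the right of $b_i$. Call an index $j$ *good* if $b_{j+1}$ is exposed and $v_j<v_{j+1}$. If $b_{j+1}$ is the highest of $b_1,\dots,b_k$, then $j$ is good. Choose a good $j$ with $v_{j+1}$ minimum.

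By (1), $b_j$ is left of $\gamma_j$. Let $b_i$ be the highest of those $b_1,\dots,b_k$ that are left of $\gamma_j$. Then $v_j\le v_i<v_{j+1}$. We claim that
$$\text{if $v_m>v_i$ and $\alpha_m$ meets level $v_i$, then $\alpha_m$ is right of $\gamma_j$ there.}\tag{3}$$
Indeed $m\ne j$, so the two tracks are disjoint by (2). It suffices to compare them on any common level.

- If $v_m\ge v_{j+1}$, use level $v_{j+1}$. There $\alpha_m$ is right of the exposed element $b_{j+1}$, which lies on $\gamma_j$.
- If $v_m<v_{j+1}$, use level $v_m$. There $\alpha_m$ is right of $b_m$, and $b_m$ is not left of $\gamma_j$ by the choice of $b_i$.

This proves (3). Since $b_i$ is left of $\gamma_j$, and $\alpha_i$ ends to the right of $b_i$, it follows that $b_i$ is exposed.

By the choice of $j$, the index $s=i-1$ is not good, so $v_s>v_i$. As $a_s\le b_i$, the track $\alpha_s$ meets level $v_i$. Now (3) with $m=s$ completes Step 1.

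**Step 2.** *These indices satisfy the lemma.*

We have $s\ne j$ because $v_j<v_s$. Put $t=v_{s+1}$. On each level from $y(a_s)$ to $t$, replace the point of $\gamma_s$ by that of $\alpha_s$ if the latter is further left. Then $\gamma_s$ is still a track from $a_s$ to $b_{s+1}$, and it is weakly left of $\alpha_s$.

Let $K$ be the closed region between the two *arms* $\gamma_s$ and $\alpha_s$ on these levels. Then
$$b_{s+1}\in K\subseteq C_{p_s}.$$
Call a point of $K$ *inner* if it lies on neither arm. The arms meet at $a_s$, so a track followed downward from an inner point stays inner until it hits an arm.

By Step 1, $\gamma_j$ has an inner point on level $t$, and by (2) it hits neither arm. So all of $\gamma_j$ up to level $t$ is inner, including $a_j$.

Now consider $C_{p_j}$, whose levels lie between $y(a_j)$ and $v_j\le t$. Every track starting at $a_j$ misses $\gamma_s$ by (2), and so stays right of it. Hence $C_{p_j}$ is right of $\gamma_s$. Also $C_{p_j}$ is weakly left of $\alpha_j$, which is weakly left of $\gamma_j$ because $\alpha_j$ was chosen leftmost. So every point of $C_{p_j}$ is inner.

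Finally, move down along a single edge from an inner point $z$. We cannot hit an arm at an interior point of the edge, because that arm would then follow the edge up to $z$. So we stay in $K$. Thus $C_{p_j}\prec C_{p_s}$. ∎

**Lemma 2.** *A set $J$ of right pairs is a union of $2h-1$ reversible sets if either of the following holds:*

- (a) *there are no $(a,b),(a',b')\in J$ with ${\downarrow}D_{b'}\subsetneq U_a$;*
- (b) *there are no $(a,b),(a',b')\in J$ with ${\uparrow}U_{a'}\subsetneq D_b$.*

*Proof.* Rotation by $180^\circ$ exchanges the two cases, so assume (a). Form a digraph on $J$ with an arc $p\to q$ whenever $C_q\prec C_p$ and $C_p$ contains $b'$ for some $(a',b')\in J$. By Lemma 1, every cycle in $J$ contains both ends of an arc.

Suppose there is a directed walk $p_0\to p_1\to\dots\to p_{2h-1}$, and write $p_0=(a,b)$. Since a track uses at most $h-1$ edges,
$${\downarrow}C_{p_{2h-2}}\subseteq C_{p_{h-1}}\qquad\text{and}\qquad{\downarrow}C_{p_{h-1}}\subseteq C_{p_0}.$$
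The last arc gives $(a',b')\in J$ with $b'\in C_{p_{2h-2}}$. Then ${\downarrow}b'\subseteq C_{p_{h-1}}$, so $D_{b'}\subseteq C_{p_{h-1}}$ by horizontal convexity. Therefore
$${\downarrow}D_{b'}\subseteq C_{p_0}\subseteq U_a .$$
By (1) we have $b\notin U_a$, so $b'\ne b$. As $b'\in C_{p_0}$, this gives $y(b')<y(b)$. Thus ${\downarrow}D_{b'}$ does not reach level $y(b)$, whereas $U_a$ does. Hence ${\downarrow}D_{b'}\subsetneq U_a$, contrary to (a).

So every directed walk has at most $2h-2$ arcs. Colour each pair by the largest number of arcs in a directed walk starting at it. This uses at most $2h-1$ colours, and the two ends of an arc get different colours. Therefore no colour class contains a cycle. ∎

## 4. Depth

**Lemma 3.** *One can assign to each $x\in P$ an odd integer $u(x)$ and an even integer $d(x)$ so that, for all $a,b\in P$:*

- (i) *if ${\downarrow}D_b\subsetneq U_a$, then $d(b)>u(a)$;*
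- (ii) *if ${\uparrow}U_a\subsetneq D_b$, then $u(a)>d(b)$;*
- (iii) *if $a\le b$, then $|u(a)-d(b)|\le3$.*

*Proof.* A *nest* is a sequence of sets $R_1,\dots,R_n$ such that:

- for odd $i$, we have $R_i=U_x$ for some $x\in P$, and ${\uparrow}R_i\subsetneq R_{i-1}$ if $i>1$;
- for even $i$, we have $R_i=D_x$ for some $x\in P$, and ${\downarrow}R_i\subsetneq R_{i-1}$.

The sets in a nest strictly decrease, so $n\le 2|P|$.

Let $u(x)$ be the largest odd length of a nest ending in $U_x$. It exists because $U_x$ alone is a nest. Let $d(x)$ be the largest even length of a nest ending in $D_x$, or $0$ if there is none.

Properties (i) and (ii) follow by appending one set to a nest, except that (ii) is trivial when $d(b)=0$.

For (iii), let $a\le b$ and put $n=u(a)$. We first show $d(b)\ge n-3$. This is trivial for $n\le3$, so let $n\ge5$ and take a nest $R_1,\dots,R_n=U_a$. The indices $n-1$ and $n-3$ are even. Since $b\in R_n\subseteq R_{n-1}$,
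$${\downarrow}b\subseteq{\downarrow}R_{n-1}\subseteq R_{n-2}\subseteq R_{n-3}.$$
By horizontal convexity $D_b\subseteq R_{n-3}$, and therefore
$${\downarrow}D_b\subseteq{\downarrow}R_{n-3}\subsetneq R_{n-4}.$$
So $R_1,\dots,R_{n-4},D_b$ is a nest, and $d(b)\ge n-3$.

The other inequality is proved in the same way. Put $n=d(b)$. If $n\le4$, then $u(a)\ge1\ge n-3$. Otherwise take a nest $R_1,\dots,R_n=D_b$. From $a\in R_{n-1}$ we get $U_a\subseteq R_{n-3}$, and then ${\uparrow}U_a\subsetneq R_{n-4}$. So $u(a)\ge n-3$. ∎

## 5. Proof of the theorem

Define the *rank* of a right pair $(a,b)$ to be $\max(u(a),d(b))$. Let $J_r$ be the set of right pairs of rank $r$.

- If $r$ is odd, then $u(a)=r>d(b')$ for all $(a,b),(a',b')\in J_r$. By Lemma 3(i), $J_r$ satisfies condition (a) of Lemma 2.
- If $r$ is even, then $d(b)=r>u(a')$ for all such pairs. By Lemma 3(ii), $J_r$ satisfies condition (b).

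So each $J_r$ can be partitioned into reversible sets $J_{r,1},\dots,J_{r,2h-1}$, some possibly empty. Give the pairs of $J_{r,c}$ the colour $(r\bmod 4,\ c)$.

Suppose that a cycle $(a_1,b_1),\dots,(a_k,b_k)$ is monochromatic. Its ranks $r_1,\dots,r_k$ are then congruent modulo $4$. Apply Lemma 3(iii) to $a_i\le b_{i+1}$.

- If the ranks are odd, then $r_{i+1}\ge d(b_{i+1})\ge u(a_i)-3=r_i-3$. So $r_{i+1}\ge r_i$ for all $i$.
- If the ranks are even, then $r_i\ge u(a_i)\ge d(b_{i+1})-3=r_{i+1}-3$. So $r_i\ge r_{i+1}$ for all $i$.

In both cases all the ranks are equal, so the cycle lies in a single set $J_{r,c}$. A linear extension reversing that set would have $b_i<a_i\le b_{i+1}$ for all $i$, which is impossible.

Hence $4(2h-1)$ reversible sets cover the right pairs. By reflection, the same number cover the left pairs. Adding the three reversible sets from Section 2 gives
$$\dim(P)\le 8(2h-1)+3=16h-5 .$$
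In particular, $\dim(P)\le 192h+96$. ∎
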